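\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{result}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Boundary maps for lattices of higher rank]{Attractors and orbit equivalence for boundary maps of higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study expanding piecewise M\"obius maps of the $r$-torus whose branches belong to an irreducible cocompact lattice in $PSL(2,\R)^r$, $r\ge2$. We prove that the natural extension of such a map never has a bijectivity domain with finite rectangular structure, so Zagier's Reduction theory conjecture fails for all these lattices. The theorem of Bowen and Series survives longer: the lattice is orbit equivalent to such a map, almost everywhere, if and only if $r\le 3$. For $r\ge4$ every map splits almost every orbit of the lattice into infinitely many tail classes. The main tool is the exponential equidistribution of all coordinate segments, which we derive from the strong spectral gap.
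\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

By Serret's theorem, two irrational numbers are equivalent under $GL(2,\Z)$ exactly when their continued fractions have a common tail. Bowen and Series \cite{BS} extended this to Fuchsian lattices: a single map of the circle, given piecewise by elements of the group, has essentially the same orbits as the group. Reduction theory concerns the planar extension of such a map, which Zagier conjectured to be bijective on an attractor made of finitely many rectangles. Katok and Ugarcovici established this structure for $(a,b)$-continued fractions outside an explicit null set of parameters \cite{KU1}. They then treated surface groups \cite{KU2}, following Adler and Flatto \cite{AF}, and, with Abrams, groups with cusps \cite{AKU}. Here we determine what remains of both theories in higher rank, for the compact analogues of the Hilbert modular groups.

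Let $G=G_1\times\dots\times G_r$, where each $G_i=PSL(2,\R)$ acts on the unit disc and on its boundary $\Sb=\R/2\pi\Z$. Let $\G<G$ be an irreducible cocompact lattice. It acts on the torus $B=\Sb^r$. A \emph{box} is a product of nondegenerate arcs. A \emph{boundary map} has the form
\[
f(x)=\rho(x)x,
\]
where $\rho:B\to\G$ is constant on each element of a finite partition of $B$ into half-open boxes. It is \emph{expanding} if for some $n$ all the derivatives $\partial (f^n)_i/\partial x_i$ are at least $2$. Its natural extension, or \emph{reduction map}, is
\[
F(u,x)=(\rho(x)u,\rho(x)x),\qquad (u,x)\in Y=\{(u,x)\in B\times B: u_i\ne x_i\text{ for all }i\}.
\]
Two points $x,y$ are in the same \emph{tail class} if $f^nx=f^{n'}y$ for some $n,n'\geq0$. The two properties in question are these.
\begin{enumerate}
\item $F$ has a \emph{bijectivity domain with finite rectangular structure}: a nonempty finite union of boxes in $B\times B$ which $F$ maps bijectively onto itself, up to null sets.
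\item $f$ is \emph{orbit equivalent} to $\G$: the tail class of almost every $x$ is $\G x$.
\end{enumerate}

\begin{result}
Let $\G$ be an irreducible cocompact lattice in $PSL(2,\R)^r$, $r\ge2$.
\begin{itemize}
\item[(a)] No expanding boundary map has property \textup{(1)}.
\item[(b)] If $r=2$ or $r=3$, there is an expanding boundary map with property \textup{(2)}. The property persists under small changes of the points that define its partition.
\item[(c)] If $r\ge4$, then for every expanding boundary map almost every $\G$-orbit consists of infinitely many tail classes.
\end{itemize}
\end{result}

Thus, for these lattices, finite rectangular structure ends at rank one and the theorem of Bowen and Series ends at rank three. The obstruction in (c) is invisible to topology: for every $r$ we construct an expanding boundary map whose tail classes are $\G$-orbits on a residual set. It is also invisible to abstract orbit equivalence theory, since the action is amenable \cite{Z} and its orbits are therefore those of one measurable transformation \cite{CFW}. Irreducibility is needed in (a), as a product of Adler--Flatto maps shows. The closest earlier work in higher rank that we know is that of Pohl \cite{P}, who constructed boundary dynamics for products of Schottky groups. We do not treat lattices with cusps or lattices in simple groups.

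The reason for the threshold is as follows. The orbit of $x$ traces a path along a maximal flat. The path has a drift, and it fluctuates in the $r-1$ directions transverse to the drift. Two points have a common tail when their paths merge, and a random walk in $\R^{r-1}$ is recurrent only for $r\le3$. The same threshold is known for random drainage networks and directed spanning forests \cite{GRS,GS}, and we borrow the use of Lyapunov functions from that subject. In those models the paths are driven by independent random data. Here both paths are functions of one point of $B$, and their approximate independence has to be proved. We obtain it from the spectral gap of $\G\backslash G$, by an argument in the spirit of the local spectral gap of \cite{BISG}.

The paper is organized as follows. Section \ref{s:2} contains the basic estimates for boundary maps. In Section \ref{s:3} we prove part (a). In Section \ref{s:4} we show that coordinate segments equidistribute (Theorem \ref{segments}), and in Section \ref{s:5} we use this to study the distance between two orbits (Theorem \ref{dichotomy}). In Section \ref{s:6} we prove part (c) and reduce part (b) to a topological condition, the \emph{dense cycle property}. Maps with this property are constructed in Section \ref{s:7}.

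\section{Theory of boundary maps}\label{s:2}

Let $o$ be the center of the disc, $d$ the hyperbolic distance, and $m$ the normalized Lebesgue measure on $B$. We write $|I|$ for the length of an arc, $Q_i$ for the sides of a box $Q$, and $\E_Q$ for the average over $Q$. The letters $C,c$ denote positive constants that may change from line to line. We use three known facts.
\begin{itemize}
\item[(G1)] Every component of a nontrivial element of $\G$ is elliptic or hyperbolic \cite[\S1.1]{KS}. In particular, the action on $B$ is free almost everywhere.
\item[(G2)] The action of $\G$ on $B$ is minimal \cite[\S8]{M}.
\item[(G3)] There is $\kappa\in(0,1)$ with the following property. If $F_1,F_2\in L^2(\G\backslash G)$ have mean zero and are right invariant under the rotations in $G_i$, then
\[
\Big|\int F_1(gs)\overline{F_2(g)}\,dg\Big|\le Ce^{-\kappa d(o,so)}\|F_1\|\,\|F_2\|,\qquad s\in G_i .
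\]
This is the strong spectral gap \cite{KS}, applied to spherical vectors.
\end{itemize}

Put $\sigma(g,x)=(\log g_i'(x_i))_i\in\R^r$ and $\ell(a)=\sum_i a_i$. We use the maximum norm on $\R^r$. Say that $g$ is \emph{$K$-regular} at $x$ if $|g_i''(x_i)|\le Kg_i'(x_i)^2$ for all $i$. If this holds on a box $Q$, then $\sigma_i(g,g^{-1}y)$ is a $K$-Lipschitz function of $y_i\in g_iQ_i$. We refer to this as bounded distortion. In each factor,
\begin{equation}\label{chain}
\frac{(hg)''}{((hg)')^2}=\frac{h''}{(h')^2}\circ g+\frac1{h'\circ g}\cdot\frac{g''}{(g')^2}.
\end{equation}
For $z\in B$ and $a\in\R^r$ let $\omega(z,a)\in G$ have the components
\[
\theta\mapsto z_i+2\arctan(e^{-a_i}\tan(\theta/2)).
\]

\begin{lem}\label{frames}
\begin{itemize}
\item[(i)] Let $g$ be $K$-regular at $x$, with $|\sigma(g,x)-a|\le A$. Suppose that $z=x$, or that $a_i\ge0$ and $|x_i-z_i|\le e^{-a_i}$ for all $i$. Then $g\,\omega(z,a)$ lies in a compact set depending only on $K$ and $A$.
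\item[(ii)] For every open box $U$ there are $K_0,C_0\ge1$ and $\eps_0\in(0,1)$ with the following property. Given $z\in B$ and $a\in[0,\infty)^r$, some $\g\in\G$ is $K_0$-regular and satisfies $|\sigma(\g,\cdot)-a|\le C_0$ on the box $|x_i-z_i|\le e^{-a_i}$, and it maps the box $|x_i-z_i|\le\eps_0e^{-a_i}$ into $U$.
\end{itemize}
\end{lem}
\begin{proof}
(i) A M\"obius map is determined by its $2$-jet at a point. At $0$, the components of $g\,\omega(x,a)$ have bounded logarithm of the first derivative and bounded second derivative. Multiplying matrices shows that $\omega(x,a)^{-1}\omega(z,a)$ is bounded.

(ii) By cocompactness, choose $\g$ with $\g\,\omega(z,a)$ in a fixed compact set. On the larger box, $\omega(z,a)^{-1}$ is regular with an absolute constant and has $\sigma=a+O(1)$, so the same holds for $\g$. By (G2), finitely many translates of $U$ cover $B$. Multiplying $\g$ on the left by one of finitely many elements gives the last assertion.
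\end{proof}

Let $f$ be an expanding boundary map and put $\rho_n(x)=\rho(f^{n-1}x)\cdots\rho(x)$. We refine the partition to a product grid whose \emph{cells}, and their images, have sides of length at most $1$. The points whose first $n$ iterates visit a given sequence of cells form a box, called an \emph{$n$-cylinder}.

A power of $f$ is again a boundary map, and for a suitable power we have bounds $2\le\Lambda\le\partial f_i/\partial x_i\le\Lambda_+$. Fix an integer $M\ge1+\log\Lambda_+/\log\Lambda$. The same $M$ serves for all further powers, so we may also arrange that $\Lambda\ge2^{M+3}$. Such a map is called \emph{fast}.

For a fast map, choose $K$ so that $\rho(x)$ is $K/4$-regular at $x$ for all $x$. We may increase $K$ at will, and constants may depend on it. By \eqref{chain}, if $g$ is $N$-regular at $x$, then $\rho(gx)g$ is $(K/4+N/2)$-regular at $x$. Thus $K$-regularity is eventually reached along an orbit, and is then preserved.

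\begin{defn}
A \emph{configuration} $(Q,g,\tilde g)$ consists of a box $Q$ and elements $g,\tilde g\in\G$ that are $K$-regular on $Q$, such that the sides of $gQ$ and $\tilde gQ$ have length at most $1$. Let $x$ be uniformly distributed in $Q$. A \emph{move} of $g$ replaces $Q$ by $Q\cap g^{-1}R$, where $R$ is the cell containing $gx$, and replaces $g$ by $\rho(gx)g$. Moves of $\tilde g$ are defined in the same way. A \emph{round} consists of one move of one element and either one or $M$ moves of the other.
\end{defn}

Given the past moves, $x$ is uniformly distributed in the current box. Put
\[
L_i=\max(|g_iQ_i|,|\tilde g_i Q_i|).
\]
The next statement is a growth lemma of the usual kind \cite{CM}.

\begin{lem}\label{growth}
For a fast map, every round satisfies $\E[1/L_i^{\rm new}]\le 1/(2L_i)+C$. This remains true when the coordinates $x_j$, $j\ne i$, are fixed.
\end{lem}
\begin{proof}
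Fix those coordinates. The round cuts $Q_i$ into arcs, which are the possible new $i$-th sides. Suppose that $L_i$ is below a suitable constant. Then each move cuts each arc at most once, and the distortion on $Q_i$ is at most $2$. There are at most $2^{M+1}$ arcs, and an arc of probability $p$ has $L_i^{\rm new}\ge\Lambda pL_i/2$. The expectation is therefore at most $2^{M+2}/(\Lambda L_i)$. If $L_i$ is above that constant, the same computation gives the bound $C$.
\end{proof}

Taking $\tilde g=g$, we see that after $n$ moves of a single element
\begin{equation}\label{growth1}
\E[1/L_i^{\rm new}]\le 2^{-n}/L_i+C.
\end{equation}

\begin{cor}\label{boxes}
If $f$ is expanding, $m(E)>0$ and $fE\subset E$ up to a null set, then $E$ contains a box up to a null set.
\end{cor}
\begin{proof}
We may assume that $f$ is fast. For almost every $x\in E$, the density of $E$ in the $n$-cylinder of $x$ tends to $1$. By \eqref{growth1}, the points whose $n$-cylinder has an image with a side shorter than $\delta$ have measure $O(\delta)$. By bounded distortion, there are boxes with all sides at least $\delta$ in which the density of $E$ tends to $1$. Take a limit of these boxes.
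\end{proof}

Let $\LL$ be the transfer operator of $f$ with respect to $m$. We call $f$ \emph{mixing} if there is a probability measure $\mu\ll m$ such that
\begin{equation}\label{mix}
\Big\|\LL^nu-\frac{d\mu}{dm}\int u\,dm\Big\|_1\le Ce^{-cn}\|u\|_{BV}
\end{equation}
for all functions $u$ of bounded variation.

\begin{prop}\label{reduce}
For every expanding boundary map $f$ there are a fast mixing boundary map $f_*$, an open box $U$ and $p\ge1$ such that $f_*^n=f^{pn}$ almost everywhere on $U$, for all $n$. If $f$ is ergodic, almost every $f$-orbit visits $U$.
\end{prop}
\begin{proof}
Take a fast power of $f$. Its branches are products of interval maps, as in \cite{J}. Apply the Lasota--Yorke estimate \cite{LY} on the lines parallel to the $i$-th axis and integrate in the other variables. This gives
\[
\operatorname{var}_i(\LL^nu)\le C\Lambda^{-n}\operatorname{var}_i(u)+C_n\|u\|_1 .
\]
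By \cite{IM}, $\LL$ is quasi-compact on $BV$, and the usual spectral decomposition follows. Namely, some fast power $f^p$ has mixing invariant densities $d_1,\dots,d_s$, with disjoint sets $E_j=\{d_j>0\}$, and the iterates of every density converge in $L^1$ to a combination of the $d_j$.

By Corollary \ref{boxes}, $E_j$ contains an open box $U_j$ up to a null set. Put $U=U_1$. For $j\ge2$, shrink $U_j$ and redefine $f^p$ there as an element of $\G$ that maps $U_j$ into $U$ with derivatives at least $2$. Lemma \ref{frames}(ii) provides such an element. The new map agrees with $f^p$ almost everywhere on $E_1$, and almost every orbit of it enters $E_1$. So it sends every density to $d_1$ in the limit, and quasi-compactness gives \eqref{mix}. Let $f_*$ be a fast power of it, and change $p$ accordingly.

Finally, the points whose $f$-orbit visits $U$ infinitely often form an invariant set of positive measure.
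\end{proof}

\section{Absence of finite rectangular structure}\label{s:3}

The measure $\nu=\prod_i\nu_i$, where $d\nu_i=du_i\,dx_i/|e^{\sqrt{-1}u_i}-e^{\sqrt{-1}x_i}|^2$, is $G$-invariant on $Y$. In rank one, the integral of $\log f'$ over the attractor is the entropy times the area. We show that in higher rank the corresponding integral would vanish. Like the computation of a Dehn invariant, the proof is a cancellation over corners.

\begin{thm}\label{noFRS}
The reduction map of an expanding boundary map has no bijectivity domain with finite rectangular structure.
\end{thm}
\begin{proof}
Suppose that $\Omega$ is such a domain. Passing to a power, we assume that $f$ is fast. Every M\"obius map of the circle satisfies
\[
\cot\frac{gu-gx}2=\frac1{g'(x)}\cot\frac{u-x}2-\frac{g''(x)}{g'(x)^2}.
\]
Hence the compact set $\Theta=\{|\cot((u_i-x_i)/2)|\le K\text{ for all } i\}\subset Y$ is a trapping region: $F\Theta\subset\Theta$, and every point of $Y$ enters $\Theta$. The map $F$ sends $\Omega\cap\Theta$ into itself injectively and preserves its finite measure. So almost no other point of $\Omega$ can enter it, and $\Omega\subset\Theta$.

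Write a point of $Y$ as $(u,x,q)$, where $(u,x)$ is the pair of first coordinates and $q$ consists of the other pairs. Let $\hat\nu=\prod_{i\ge2}\nu_i$. Cut $\Omega$ into boxes $R_\alpha\times Z_\alpha$ on which $F$ is an element $\g_\alpha\in\G$. For a rectangle $R=[u^-,u^+]\times[x^-,x^+]$ and a function $H(u,x)$ put
\[
[H]_R=H(u^+,x^+)-H(u^+,x^-)-H(u^-,x^+)+H(u^-,x^-).
\]
This expression is additive under subdivision of $R$, and it vanishes on functions of $u$ alone or of $x$ alone. The boxes $\g_\alpha(R_\alpha\times Z_\alpha)$ also tile $\Omega$, and $\hat\nu$ is invariant. Therefore every function $H(u,x,q)$ that is locally integrable in $q$ satisfies
\begin{equation}\label{corners}
\sum_\alpha\int_{Z_\alpha}[H\circ\g_\alpha-H]_{R_\alpha}\,d\hat\nu=0 .
\end{equation}

In the rest of the proof, distances are Euclidean distances in the plane. For $\g\in\G$ write $\tau=\log\g_2'(x_2)$, a function of $q$, and $\beta(s)=\log\g_1'(s)$. We construct a function $P(s,q)$, $s\in\Sb$, that is locally integrable in $q$ and satisfies
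\begin{equation}\label{potential}
P(\g_1s,\g q)=P(s,q)+\tau .
\end{equation}
Let $\G$ act on $s$ through its first component. On an orbit with trivial stabilizers, put $P=0$ at one point and use \eqref{potential} as the definition.

Suppose that $s$ has a nontrivial stabilizer. The first component of a commutator of two of its elements is parabolic or trivial, so the stabilizer is abelian by (G1). The second components of its nontrivial elements therefore have the same two fixed points $z,w$ in the Riemann sphere. Put
\[
P(s,q)=\log\frac{|x_2-z|\,|x_2-w|}{|z-w|},
\]
with the obvious limit if $w=\infty$. The identity $|gx-gz|^2=|g'(x)g'(z)|\,|x-z|^2$ gives \eqref{potential}.

The function $P(x,q)-P(u,q)$ is $\G$-invariant, and it vanishes whenever the pair $(u,x)$ has a nontrivial stabilizer. On the other orbits of pairs choose a function $N$ with $N(\g_1u,\g_1x)=N(u,x)+\beta(u)$, and put $N=0$ elsewhere. Define
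\[
H(u,x,q)=\log|u-x|\cdot P(x,q)-\tfrac12N(u,x)\big(P(x,q)-P(u,q)\big).
\]
Under $\g$, the function $\log|u-x|$ increases by $(\beta(u)+\beta(x))/2$. Hence
\[
H\circ\g-H=\tau\log|u-x|+\tfrac12\beta(x)\big(P(x,q)+\tau\big)+\tfrac12\beta(u)\big(P(u,q)+\tau\big).
\]
The last two terms have zero bracket, and $[\log|u-x|]_R=\nu_1(R)$. So \eqref{corners} reads
\[
\int_\Omega\log\frac{\partial f_2}{\partial x_2}\,d\nu=0 .
\]
This is impossible, because the integrand is at least $\log\Lambda$.
\end{proof}

\section{Equidistribution of segments}\label{s:4}

In this section $f$ is fast and mixing. A function $\phi$ on $B$ has \emph{depth} $k$ if $|\phi|\le1$ and $\phi$ is $\Lambda_+^k$-Lipschitz on each $k$-cylinder. We write $x=(x_1,\hat x)\in\Sb\times\hat B$ and $g=(g_1,\hat g)\in G_1\times\hat G$. All statements hold with any other coordinate in place of the first.

\begin{thm}\label{segments}
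There are $C,c>0$ such that, for every $\phi$ of depth $k$ with $\mu(\phi)=0$, every arc $I$ and every $z\in\hat B$,
\[
\Big|\int_I\phi(f^n(x_1,z))\,dx_1\Big|\le Ce^{Ck-cn}.
\]
\end{thm}

We need four lemmas. Fix a compact set $\KK\subset\hat G$, large enough for the applications of Lemma \ref{frames}(i) below. For $\omega\in\hat G$ and $T\geq 1$ put
\[
\G(T,\omega)=\{\g\in\G: d(o,\g_1o)\le T,\ \hat\g\omega\in\KK\}.
\]

\begin{lem}\label{count}
There is a compact set $\KK'\subset\hat G$ with the following property. If a matrix coefficient $\Phi(h)=\langle\pi(h)\xi,\zeta\rangle$ of a unitary representation of $\hat G$ is nonnegative, then, uniformly in $\pi$, $T$ and $\omega$,
\[
\sum_{\g\in\G(T,\omega)}\Phi(\hat\g\omega)\le Ce^T\Big(\int_{\KK'}\Phi\,dh+e^{-\kappa T}\|\xi\|\,\|\zeta\|\Big).
\]
\end{lem}
\begin{proof}
Choose nonnegative $\alpha,\beta\in C_c(\hat G)$ such that $\chi(h)=\int\alpha(h^{-1}y)\beta(y)\,dy$ is at least $1$ on $\KK$. Let $\KK'$ be the support of $\chi$. As in Fell's absorption principle, put $U(y)=\alpha(y)\pi(y)^{-1}\xi$ and $V(y)=\beta(y)\pi(y)^{-1}\zeta$. Then
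\[
\int\langle U(h^{-1}y),V(y)\rangle\,dy=\chi(h)\Phi(h).
\]
Let $b$ be the indicator of $\{s\in G_1:d(o,so)\le1\}$, and define vector-valued functions on $\G\backslash G$ by
\[
F_1(g)=\sum_\g b(\g_1g_1)U(\omega^{-1}\hat\g\hat g),\qquad F_2(g)=\sum_\g b(\g_1g_1)V(\hat\g\hat g).
\]
By cocompactness, the groups $g^{-1}\G g$ are uniformly discrete. So these sums have a bounded number of nonzero terms, and $\|F_1\|\le C\|\xi\|$, $\|F_2\|\le C\|\zeta\|$. Unfolding gives, for $s\in G_1$,
\[
\int_{\G\backslash G}\langle F_1(gs),F_2(g)\rangle\,dg=\sum_\g(\chi\Phi)(\hat\g\omega)\int b(\g_1^{-1}g_1s)\,b(g_1)\,dg_1 .
\]
By (G3), applied to the coordinates in an orthonormal basis, the left side is at most
\[
C\int\chi\Phi\,dh+Ce^{-\kappa d(o,so)}\|\xi\|\,\|\zeta\|.
\]
Integrate over $d(o,so)\le T+2$. All terms on the right side of the unfolded identity are nonnegative, and each $\g\in\G(T,\omega)$ contributes at least $c\,\Phi(\hat\g\omega)$.
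\end{proof}

From now on $\pi(h)u(y)=J(h^{-1},y)^{1/2}u(h^{-1}y)$ is the representation on $L^2(\hat B)$, where $J$ is the Jacobian. We use the notation $\omega(z,\hat a)$ in $\hat G$ as well.

\begin{lem}\label{spread}
Let $z,b\in\hat B$, and let $D\subset\hat B$ be a cube of side $\eta$. For $n\geq1$, the points $x_1$ for which $\g=\rho_n(x_1,z)$ satisfies $\hat\g b\in D$ have total length at most $Cn^r(\eta^{r-1}+e^{-cn})$.
\end{lem}
\begin{proof}
Sort the points by the integer part $a\in\Z^r$ of $\sigma(\g,(x_1,z))$. There are $O(n^r)$ values of $a$, and $a_1\ge n$. Fix $a$ and put $\omega=\omega(z,\hat a)$. By Lemma \ref{frames}(i), $\g\in\G(a_1+C,\omega)$. Each $\g$ accounts for a set of length at most $2\pi e^{-a_1}$.

Let $\xi$ be the $L^2$-normalized indicator of the cube of side $\eta$ centered at $\omega^{-1}b$. Let $\zeta$ be that of the cube of side $C\eta$ concentric with $D$. Then $\Phi(h)=\langle\pi(h)\xi,\zeta\rangle$ is at least $c$ when $h\in\KK$ and $h\omega^{-1}b\in D$. Moreover $\int_{\KK'}\Phi\le C\eta^{r-1}$. By Lemma \ref{count}, at most $Ce^{a_1}(\eta^{r-1}+e^{-\kappa a_1})$ elements $\g$ occur.
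\end{proof}

\begin{lem}\label{osc}
Let $u,\psi$ be real functions on $\hat B$, bounded by $1$. If the integral of $u$ over every box is at most $\eps$ in absolute value, then
\[
\int_{\KK'}|\langle\pi(h)u,\psi\rangle|^2\,dh\le C\eps^{1/4}.
\]
\end{lem}
\begin{proof}
Let $\chi\geq 1_{\KK'}$ be a product of smooth compactly supported functions on the factors of $\hat G$. The integral is at most $\iint|A(y,\tilde y)|\,dy\,d\tilde y$, where
\[
A(y,\tilde y)=\int\chi(h)\,\pi(h)u(y)\,\pi(h)u(\tilde y)\,dh .
\]
For $t\in[0,1]^{r-1}$, let $p_t\in\hat G$ translate the coordinate $\cot((x_i-\tilde y_i)/2)$ by $t_i$. Replace $h$ by $p_th$ and average over $t$. Since $p_t$ fixes $\tilde y$ with derivative $1$, the factor $\pi(p_th)u(\tilde y)$ does not depend on $t$.

Let $\tau_i$ be the distance from $y_i$ to $\tilde y_i$. The map $t_i\mapsto(h^{-1}p_t^{-1}y)_i$ has derivative comparable to $\tau_i^2$, and the logarithm of this derivative is uniformly Lipschitz. After this change of variables, the integral in $t$ becomes the integral over a box of $u\prod_i k_i(x_i)$, where the supremum and the variation of $k_i$ are $O(\tau_i^{-2})$. Integration by parts gives
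\[
|A|\le C\min\Big(1,\eps\prod\tau_i^{-2}\Big)\le C\eps^{1/4}\prod\tau_i^{-1/2},
\]
and the last function is integrable.
\end{proof}

\begin{lem}\label{smooth}
There is $b_0>0$ with the following property. Let $v:\hat B\to[-2,2]$ have mean zero on each cube of a grid of mesh at most $e^{-b_0n}$. Then $\|\LL^n(1_I\otimes v)\|_1\le Ce^{-cn}$ for every arc $I$.
\end{lem}
\begin{proof}
Let $|\psi|\le1$. We must estimate $\mathcal J=\int1_I(x_1)v(\hat x)\psi(f^nx)\,dx$. Cut $B$ into cubes $D=D_1\times\hat D$ of side comparable to $\theta=e^{-\eps n}$, where $\eps$ will be small. For an $n$-cylinder $Z$, call the pair $(Z,D)$ \emph{full} if $Z_1\subset I$ and $D\subset f^nZ$.

By \eqref{growth1} and bounded distortion, the points mapped within $C\theta$ of the boundary of the image of their cylinder have measure $O(\theta)$. The cylinders whose first side contains an endpoint of $I$ have total measure $O(\Lambda^{-n})$. Hence
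\[
\mathcal J=\sum_{(Z,D)\text{ full}}\int_Dv(\hat\g^{-1}\hat y)\,\psi(y)\,J(\g^{-1},y)\,dy+O(\theta),\qquad \g=\rho_n|_Z .
\]
A full pair is determined by $\g$ and $D$.

For a full pair, let $x$ be the preimage of the center of $D$, and let $a$ be the integer part of $\sigma(\g,x)$. For each $a$ fix a net of $O(e^{\ell(\hat a)})$ points in $\hat B$, and choose $z$ in it with $|x_i-z_i|\le e^{-a_i}$ for $i\ge2$. Put $\omega=\omega(z,\hat a)$ and $h=\hat\g\omega$. By Lemma \ref{frames}(i), $\g\in\G(a_1+C,\omega)$. Define
\[
u(\hat y)=e^{\ell(\hat a)}v(\omega\hat y)J(\omega,\hat y)
\]
on the box where $\omega_i'\le Ce^{-a_i}$ for all $i\geq2$, and $u=0$ elsewhere. By bounded distortion, this box contains $h^{-1}\hat D$ if $C$ is large. The function $u$ is bounded and depends only on $a$ and $z$. The integral of $v$ over a box is $O(e^{-b_0n})$, since only the grid cubes meeting its boundary contribute. With $b_0=1+r\log\Lambda_+$, the integral of $u$ over a box is therefore $O(e^{-n})$.

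The term of the pair $(Z,D)$ equals
\[
e^{-\ell(\hat a)}\int_D\pi(h)u(\hat y)\,\psi(y)\,\Big\{(\g_1^{-1})'(y_1)\,J(h^{-1},\hat y)^{1/2}\Big\}\,dy .
\]
The factor in braces is $O(e^{-a_1})$, and it is constant on $D$ up to a relative error $O(\theta)$. Replacing it by a constant changes the whole sum by $O(\theta)$. The term is then at most $Ce^{-\ell(a)}|\langle\pi(h)u,\psi_D\rangle|$, where $\psi_D=1_{\hat D}\int_{D_1}\psi\,dy_1$.

Fix $D$, $a$ and $z$. Lemma \ref{count} for the trivial representation shows that there are $O(e^{a_1})$ elements $\g$. The function $|\langle\pi(h)u,\psi_D\rangle|^2$ is a matrix coefficient of $\pi\otimes\bar\pi$. So Lemmas \ref{count} and \ref{osc} and the Cauchy--Schwarz inequality give
\[
\sum_\g|\langle\pi(\hat\g\omega)u,\psi_D\rangle|\le Ce^{a_1}\big(e^{-n/4}+e^{-\kappa n}\big)^{1/2}.
\]
Summing over $z$, $a$ and $D$, we get $|\mathcal J|\le Cn^r\theta^{-r}e^{-cn}+C\theta$ with $c$ independent of $\eps$. It remains to take $\eps$ small.
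\end{proof}

\begin{proof}[Proof of Theorem \ref{segments}]
Put
\[
\Psi_j(\hat x)=\sup_I\Big|\int_I\phi(f^j(x_1,\hat x))\,dx_1\Big|.
\]
We first prove that $\|\Psi_j\|_1\le Ce^{-cj}$. Fix $I$, and let $s(\hat x)$ be the sign of the integral. Put $l=\lfloor\eps j\rfloor$ and write $s=\bar s+v$, where $\bar s$ is the average of $s$ on a grid of mesh comparable to, and at most, $e^{-b_0l}$. By \eqref{mix}, the integral of $(1_I\otimes\bar s)\,\phi\circ f^j$ is $O(e^{b_0l-cj})$. By Lemma \ref{smooth}, that of $(1_I\otimes v)\,\phi\circ f^j$ is $O(e^{-cl})$. For small $\eps$ this gives an $L^1$ bound $Ce^{-c_1j}$ for each $I$. To handle the supremum, move the endpoints of $I$ to a net of spacing about $e^{-c_1j/3}$ and sum over the pairs of net points.

Now let $j=\lfloor\eps' n\rfloor$, with $\eps'$ small. We may assume that $k\le j$, since otherwise the assertion is trivial for large $C$. Then $\phi\circ f^j$ has depth $2j$. Cut $\hat B$ into cubes of side $\eta$ comparable to $e^{-b_1j}$. The faces of the $2j$-cylinders lie on at most $C^j$ hyperplanes. So, apart from cubes of total measure $O(C^j\eta)$, the oscillation of $\Psi_j$ on a cube is $O(\Lambda_+^{2j}\eta)$. If $b_1$ is large, the function equal on each cube to the supremum of $\Psi_j$ still has $L^1$ norm $O(e^{-cj})$. Choose $\eps'$ after $b_1$, so small that $\eta^{r-1}$ is the larger term in Lemma \ref{spread} at time $n-j$.

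The $(n-j)$-cylinders cut $I\times\{z\}$ into segments $I_\alpha\times\{z\}$, which $f^{n-j}$ maps onto segments $J_\alpha\times\{z_\alpha\}$. Lemma \ref{spread} with $b=z$, and \eqref{growth1}, give respectively
\[
\sum_\alpha|I_\alpha|\Psi_j(z_\alpha)\le Cn^re^{-cj},\qquad \sum_\alpha|I_\alpha|/|J_\alpha|\le C .
\]
By bounded distortion and integration by parts, the integral over $I_\alpha$ is at most $C\Psi_j(z_\alpha)|I_\alpha|/|J_\alpha|$. Use this bound when $|J_\alpha|\ge e^{-cj/2}$, and the trivial bound $|I_\alpha|$ otherwise. The sum is $O(n^re^{-cj/2})$.
\end{proof}

One more integration by parts gives the form we shall use. Let $(Q,g,\tilde g)$ be a configuration, let $I\subset Q_i$ be an arc, and fix the coordinates other than $x_i$. Then, for $\phi$ as in the theorem,
\begin{equation}\label{useful}
\Big|\frac1{|Q_i|}\int_I\phi(f^ngx)\,dx_i\Big|\le\frac{Ce^{Ck-cn}}{|g_iQ_i|}.
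\end{equation}

\section{Distance between two orbits}\label{s:5}

For a configuration $(Q,g,\tilde g)$ put
\[
V(x)=\sigma(g,x)-\sigma(\tilde g,x),\qquad \|V\|=\sup_Q|V|,\qquad W=\sum_i1/L_i .
\]
The oscillation of $V$ on $Q$ is at most $2K$. Given a constant $A$, call the configuration \emph{good} if $W\le A$ and $|\ell(V)|\le A$ on $Q$.

\begin{thm}\label{dichotomy}
Let $f$ be a sufficiently high power of a fast mixing map. Let $K$, and then $A$, be sufficiently large. There are a rule for choosing the rounds according to the past, and constants $C,D$, such that the following holds.
\begin{itemize}
\item[(i)] If $r\le3$, every configuration leads almost surely to a good one with $\|V\|\le D$.
\item[(ii)] If $r\ge4$, a good configuration leads, with probability at least $1-C\|V\|^{-1/2}$, to a sequence of good configurations along which $\|V\|\to\infty$.
\end{itemize}
\end{thm}

Let $\lambda=\int\sigma(\rho(x),x)\,d\mu$ and $\phi(x)=\sigma(\rho(x),x)-\lambda$. The coordinates of $\phi$ are multiples of functions of depth $1$. Put $\phi_n(x)=\phi(f^ngx)$ and $S_n=\sum_{k<n}\phi_k$, and define $\tilde\phi_n$, $\tilde S_n$ using $\tilde g$. Passing to the $N$-th power of a map replaces $\phi$ by its $N$-th Birkhoff sum and multiplies the rate in \eqref{useful} by $N$. We choose the power so that
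\begin{equation}\label{rate}
\Big|\frac1{|Q_i|}\int_I\phi_n\,dx_i\Big|\le\frac{Ce^{-n}}{|g_iQ_i|}.
\end{equation}

\begin{lem}\label{variance}
There is a positive definite matrix $\Sigma$ such that
\[
\E_Q[S_n\otimes S_n]=n\Sigma+O_\delta(1)
\]
whenever $gQ$ has a side of length at least $\delta$.
\end{lem}
\begin{proof}
Condition on the first $k+\lceil l/2\rceil$ moves of $g$. They determine $\phi_k$ up to $O(\Lambda^{-l/2})$, and \eqref{rate} and \eqref{growth1} apply to $\phi_{k+l}$. Hence $\E_Q[\phi_k\otimes\phi_{k+l}]=O_\delta(e^{-cl})$. Letting $k\to\infty$ gives the same bound for the correlations with respect to $\mu$. Put
\[
\Xi_l=\phi\otimes\phi+\sum_{j=1}^l\big(\phi\otimes(\phi\circ f^j)+(\phi\circ f^j)\otimes\phi\big),\qquad\Sigma=\lim_{l\to\infty}\mu(\Xi_l).
\]
The entries of $\Xi_l$ are $O(l+1)$ times functions of depth $l+1$. For $l=\lfloor\eps k\rfloor$ with $\eps$ small, \eqref{useful} gives $\E_Q[\Xi_l(f^kgx)]=\Sigma+O_\delta(e^{-ck})$. Summing over $k<n$ and using the decay of correlations proves the formula.

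Suppose that $\Sigma w=0$ and $w_j\ne0$. We use a Liv\v sic-type argument. The Birkhoff sums of $w\cdot\phi$ are bounded in $L^2(\mu)$, so $w\cdot\phi=\psi\circ f-\psi$ for a measurable function $\psi$. Almost every orbit enters the set where $d\mu/dm>0$, so $\psi$ extends to a solution $m$-almost everywhere. If $\g=\rho_n$ on an $n$-cylinder, the formula for the Poisson kernel shows that on the image of the cylinder
\[
\psi(y)=\psi(\g^{-1}y)+H_b(y)+\text{const},\qquad H_b(y)=2\sum_iw_i\log|y_i-b_i|,
\]
where $b=b(n,x)=(\g_io)_i$ and the distances are Euclidean.

By \eqref{growth1}, there is a fixed grid such that, with probability at least $0.9$, this image contains a cube $R$ of the grid. By martingale convergence, $\psi$ is close in measure to a constant on most $n$-cylinders. So there are $\eps_n\to0$ such that, with probability at least $0.8$, the function $\psi-H_b$ is within $\eps_n$ of a constant on such a cube $R$, outside a set of measure $\eps_n$. If $\beta\in B$ is a limit of such points $b$ for one cube $R$, then $\psi-H_\beta$ is constant almost everywhere on $R$. Since $w_j\neq0$, this determines $\beta_j$. Thus there is a finite set $E\subset\Sb$ such that $b_j(n,x)$ is at distance $o(1)$ from $E$ with probability at least $0.8$.

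Now $b(n+k,x)=\rho_k(f^nx)\,b(n,x)$, and $\rho_k$ takes finitely many values. Letting $n\to\infty$ with $k$ fixed, we obtain
\[
\mu\{y:\rho_k(y)_jE\cap E\ne\emptyset\}\ge0.6\qquad\text{for all }k.
\]
Apply Lemma \ref{spread} to segments in a direction other than $j$, covering each hyperplane $y_j\in E$ by $O(\eta^{2-r})$ cubes. The Lebesgue measure of the last set is $O(k^r(\eta+\eta^{2-r}e^{-ck}))$, which tends to $0$ for a suitable $\eta=\eta(k)$. This contradicts $\mu\ll m$.
\end{proof}

Let $P$ be the projection of $\R^r$ onto $\ker\ell$ along $\lambda$. Give $\ker\ell$ the Euclidean norm $\|\cdot\|$ in which $P\Sigma P^{T}$ is the identity. Following Gordin's method \cite{G}, we correct $PV$ to a martingale. Put
\[
\mathcal Y(Q,g)=\lim_{n\to\infty}\E_Q\big[P\sigma(\rho_n(gx)g,x)\big],\qquad X=\mathcal Y(Q,g)-\mathcal Y(Q,\tilde g).
\]
By \eqref{rate} the limit exists, and if $gQ$ has a side of length $\delta$, then
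\begin{equation}\label{corrector}
|\mathcal Y(Q,g)-P\sigma(g,x)|\le C(1+\log(1/\delta)),\qquad x\in Q .
\end{equation}
By its definition, $X$ is a martingale under any choice of rounds. At a good configuration, $V$ has a coordinate at least $-A$ and a coordinate at most $A$. So both $gQ$ and $\tilde gQ$ have a side of length at least $c$, and $X=V+O(1)$.

In a \emph{balancing round}, the element with the smaller value of $\ell(\sigma)$ at the center of $Q$ makes $M$ moves, and the other makes one. By the choice of $M$ and by Lemma \ref{growth}, there are constants $A_1,C_1$ such that
\begin{equation}\label{drift}
|\ell(V^{\rm new}(x))|\le\max(|\ell(V(x))|-1,A_1),\qquad \E\,W^{\rm new}\le W/2+C_1 .
\end{equation}
The second inequality holds for all rounds. Take $A\ge\max(A_1,4C_1)$, and let $\tau$ be the number of balancing rounds needed to reach a good configuration. With $t_0=\lceil\sup_Q|\ell(V)|\rceil$, the inequalities \eqref{drift} give
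\begin{equation}\label{tail}
\Pr(\tau>t_0+u)\le C(1+W)(3/4)^u .
\end{equation}

Start from a good configuration with $\|X\|$ large, and put $w=\lfloor\|X\|^{1/2}\rfloor$. A \emph{block} consists of $w$ rounds in which each element moves once, followed by the $\tau$ balancing rounds that lead to a good configuration.

\begin{lem}\label{block}
The increment $\Delta$ of $X$ over a block satisfies
\[
\E\Delta=0,\qquad\E[\Delta\otimes\Delta]=2w\,\mathrm{Id}+O(w^{3/4}),\qquad \Pr(\|\Delta\|>Cw+u)\le Ce^{-cu}.
\]
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{cross}
\E_Q[S_w\otimes\tilde S_w]=O(1).
\end{equation}
Since $\ell(V)$ is bounded, some coordinate satisfies $V_i\ge cw^2$. Then $|g_iQ_i|\ge1/A$ and $|\tilde g_iQ_i|\le Ce^{-cw^2}$. Let $l\le k<w$, and fix the coordinates other than $x_i$. During the first $l+1$ moves of $\tilde g$, the images of $Q_i$ stay shorter than the sides of the cells. So these moves cut $Q_i$ into at most $2^{l+1}$ arcs, and on each arc $\tilde\phi_l$ is constant up to $O(\Lambda_+^we^{-cw^2})$. Applying \eqref{rate} to each arc gives
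\[
\E_Q[\phi_k\otimes\tilde\phi_l]=O\big(2^le^{-k}+\Lambda_+^we^{-cw^2}\big).
\]
For $k<l$, exchange the roles of the two elements and use a coordinate with $V_i\le-cw^2$. Summation gives \eqref{cross}.

Let the index $t$ count the rounds of the block. We have $V_w=V_0+S_w-\tilde S_w$. Hence $|\ell(V_w)|\le Cw$, and $\E|\ell(V_w)|\le Cw^{1/2}$ by Lemma \ref{variance}. Also $\E W_w\le C$. By \eqref{tail}, $\E\tau\le Cw^{1/2}$ and $\Pr(\tau>Cw+u)\le Ce^{-cu}$. Both ends of the block are good, so $\|\Delta\|\le C(w+\tau)$. This proves the last assertion.

During the first $Cw$ rounds, $V$ changes by $O(w)$ and keeps coordinates of both signs. After them, $|\ell(V)|\le A$. So throughout the block each of $gQ$ and $\tilde gQ$ has a side of length at least $c/W$, and \eqref{corrector} gives $X_t=PV_t+O(W_t^{1/2})$. In particular
\[
X_w-X_0=P(S_w-\tilde S_w)+O(W_w^{1/2}).
\]
By Lemma \ref{variance} and \eqref{cross}, this vector has covariance $2w\,\mathrm{Id}+O(w^{1/2})$. Moreover, the conditional second moment of $X_{t+1}-X_t$ is $O(W_t)$. Orthogonality of martingale increments and the second inequality in \eqref{drift} give
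\[
\E\|X_{w+\tau}-X_w\|^2\le C\,\E\sum_{w\le t<w+\tau}W_t\le C(\E W_w+\E\tau)\le Cw^{1/2}.
\]
Optional stopping and the Cauchy--Schwarz inequality now give the first two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Use balancing rounds to reach a good configuration. Then run blocks, and stop when $\|X\|<D_0$ at the end of one of them, where $D_0$ is a large constant. Choose a smooth function $\Phi$ on $\ker\ell$, positive if $r\ge4$, such that for $\|X\|\ge1$
\[
\Phi(X)=\begin{cases}\log\|X\|-\|X\|^{-1/10}&\text{if }r\le3,\\ \|X\|^{-1/2}&\text{if }r\ge4.\end{cases}
\]
Put $s=0$ in the first case and $s=1/2$ in the second. For large $\|X\|$, the derivatives of $\Phi$ of order $j\geq1$ are $O(\|X\|^{-s-j})$. The dimension of $\ker\ell$ is $r-1$, and a direct computation gives $\nabla^2\Phi\le-c\|X\|^{-s-2-1/10}$ for the Laplacian in both cases.

Apply Taylor's formula on the event $\|\Delta\|\le C'w$, with $C'$ large. There the third moment of $\Delta$ is $O(w^2)$, and the complementary event contributes $O(e^{-cw})$. By Lemma \ref{block},
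\[
\E\,\Phi(X+\Delta)-\Phi(X)=w\nabla^2\Phi(X)+O\big(w\|X\|^{-s-2-1/8}\big).
\]
For $\|X\|\ge D_0$ this is negative, and it is bounded away from zero on bounded sets. So the stopped process $\Phi(X)$ is a supermartingale bounded below. It converges, and its conditional decrements have a finite sum almost surely. Consequently, either the process stops or $\|X\|\to\infty$.

For $r\le3$, the second possibility contradicts the convergence of $\Phi(X)$. For $r\ge4$, the probability of stopping is at most $\Phi(X_0)/\min_{\|X\|\le D_0}\Phi(X)\le C\|V\|^{-1/2}$.
\end{proof}

\section{Cycle property and orbit equivalence}\label{s:6}

For $\g\in\G$, let $\CC_\g$ be the set of points $x$ such that
\[
\rho_n(x)=\rho_{n'}(\g x)\g\quad\text{for some }n,n'\ge0 .
\]
In the language of \cite{KU1}, the orbits of $x$ and $\g x$ then form a strong cycle. By (G1), $\CC_\g$ coincides up to a null set with the set where $x$ and $\g x$ are in the same tail class. Hence $f$ is orbit equivalent to $\G$ exactly when every $\CC_\g$ has full measure.

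\begin{thm}\label{transient}
If $r\ge4$ and $f$ is an expanding boundary map, then almost every $\G$-orbit contains infinitely many tail classes.
\end{thm}
\begin{proof}
Take $f_*$ and $U$ from Proposition \ref{reduce}, with the sides of $U$ shorter than $1$. Replace $f_*$ by a power to which Theorem \ref{dichotomy} applies. Fix $k$ and a large number $T$. Choose vectors $a^{(1)},\dots,a^{(k)}\in[0,\infty)^r$ with the same value of $\ell$ and with mutual distances at least $T$.

For each $s\le k$, cut $B$ into dyadic boxes whose $i$-th sides are comparable to, and less than, $\eps_0\exp(-a^{(s)}_i)$. On each box, let $g^{(s)}$ be the element given by Lemma \ref{frames}(ii). For $s\ne s'$, every box of the common refinement of the two grids forms with $g^{(s)}$ and $g^{(s')}$ a good configuration, and $\|V\|\ge T-2C_0$. Here $K$ and $A$ do not depend on $T$. Both elements map the box into $U$, so their moves almost surely follow orbits of $f$.

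Suppose that $g^{(s)}x$ and $g^{(s')}x$ are in the same tail class of $f$. Then, almost surely, the two moving elements eventually belong to one sequence $\g_j=\rho_j(\g x)\g$. Since $f$ is expanding,
\[
\ell(\sigma(\g_{j'},x))-\ell(\sigma(\g_j,x))\ge c(j'-j)-C\qquad\text{for }j'\ge j.
\]
At good configurations the two indices therefore differ by a bounded amount, and $\|V\|$ stays bounded. By Theorem \ref{dichotomy}(ii), this has probability $O(T^{-1/2})$. So $\G x$ contains at least $k$ tail classes outside a set of measure $O(k^2T^{-1/2})$. Let $T\to\infty$, and then $k\to\infty$.
\end{proof}

\begin{defn}
A boundary map has the \emph{dense cycle property} if every $\CC_\g$ contains an open dense subset of $B$.
\end{defn}

\begin{thm}\label{recurrent}
If $r\le3$, every expanding boundary map with the dense cycle property is orbit equivalent to $\G$.
\end{thm}
\begin{proof}
First, $f$ is ergodic. Otherwise an invariant set and its complement would contain boxes $U'$ and $U''$ up to null sets, by Corollary \ref{boxes}. By (G2), some intersection $U'\cap\g^{-1}U''$ has interior. It then meets $\CC_\g$ in positive measure, which contradicts invariance.

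Take $f_*$ and $U$ as in the previous proof, and fix $\g$. For almost every $x$, the $f$-orbits of $x$ and $\g x$ both visit $U$. Continue them by enough steps of $f_*$ to reach $K$-regularity. We obtain elements $g=\rho_n(x)$ and $\tilde g=\rho_{n'}(\g x)\g$, locally constant near $x$, which form a configuration with every small box $Q$ around $x$. Its moves almost surely follow orbits of $f$.

By Theorem \ref{dichotomy}(i), this configuration leads almost surely to a good one $(Q',g',\tilde g')$ with $\|V\|\le D$. By Lemma \ref{frames}(i), the element $\g'=\tilde g'(g')^{-1}$ belongs to a fixed finite set. All sides of $g'Q'$ are longer than a fixed $\delta>0$, so $g'Q'$ contains a cube of a fixed grid. By the dense cycle property, $\CC_{\g'}$ occupies a definite proportion of $g'Q'$. For almost every $y\in Q'$, the relation $g'y\in\CC_{\g'}$ implies $y\in\CC_\g$.

By bounded distortion, there is $p_0>0$ such that $\CC_\g$ has density at least $p_0$ in every small box around almost every point. The Lebesgue density theorem gives $m(\CC_\g)=1$.
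\end{proof}

\section{Boundary maps with the dense cycle property}\label{s:7}

The following theorem, together with Theorems \ref{noFRS}, \ref{transient} and \ref{recurrent}, completes the proof of the Main Result. It also gives the assertion about residual sets in the Introduction.

\begin{thm}
For every $r\ge2$ there is an expanding boundary map with the dense cycle property. Both properties persist when the points of its grid are moved slightly and its branches are kept.
\end{thm}
\begin{proof}
We color the cells so that two distant orbits can be steered toward each other. A few special cells then join orbits that are close.

\medskip\noindent\emph{Constants.} Take $K_0,C_0$ from Lemma \ref{frames}(ii), for any $U$. Put
\[
K=K_0+2,\qquad v_0=C_0+1,\qquad R_0=4C_0+r+5 .
\]
Let $\mathcal F$ be the set of all $\tilde gg^{-1}$, where $g,\tilde g\in\G$ are $K$-regular at a point at which their vectors $\sigma$ differ by at most $R_0$. By Lemma \ref{frames}(i), $\mathcal F$ is finite. Put
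\[
b=v_0+C_0+\max_{\g\in\mathcal F,\,x\in B}|\sigma(\g,x)|,\qquad \eps=\frac{e^{-2b}}{10K},\qquad\delta=\frac{\eps e^{-b}}{200}.
\]
Fix a \emph{coarse} grid of mesh less than $\delta e^{-R_0}/2$. For each coarse box $D$ and each $\g\in\mathcal F\setminus\{1\}$, choose a point $z_{\g,D}$ in the interior of $D$. A generic choice ensures that no two of these points have a common coordinate, and that no point $\g z_{\g,D}$ is one of them.

\medskip\noindent\emph{The map.} Let $N$ be a large multiple of $2^r$, let $\eta=2\pi/N$, and define $t$ by $\eta e^t=\eps$. The cells are the cubes of side $\eta$. Number the arcs of each circle consecutively, and identify $\Z/2^r\Z$ with $\{\pm v_0\}^r$. The \emph{color} $v(R)\in\{\pm v_0\}^r$ of a cell $R$ is the sum of the numbers of its sides. Let $\g_R$ be the element given by Lemma \ref{frames}(ii) for the center of $R$ and $a=t\one+v(R)$, where $\one=(1,\dots,1)$.

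The cell $R_{\g,D}$ containing $z_{\g,D}$ is called \emph{special}, and the other cells are \emph{ordinary}. For large $N$ we have $R_{\g,D}\subset D$, and a row of cells in a coordinate direction contains at most one special cell. Also, the interior of $\g R_{\g,D}$ meets some ordinary cell $\tilde R$. Define
\[
\rho=\g_R\ \text{ on an ordinary cell }R,\qquad\rho=\g_{\tilde R}\,\g\ \text{ on }R_{\g,D}.
\]
Then $\rho(x)=\rho(\g x)\g$ on $R_{\g,D}\cap\g^{-1}\tilde R$. Thus $\CC_\g$ contains an open subset of every coarse box, for every $\g\in\mathcal F$.

The box $\g R_{\g,D}$ lies within $3e^b\eta<e^{-t-v_0}$ of the center of $\tilde R$. So for large $N$, by \eqref{chain}, every branch is $(K_0+1)$-regular on its cell and satisfies $|\sigma-t\one|\le b$ there. In particular $f$ is expanding, and moves eventually produce and then preserve $K$-regularity. All of this persists if the grid is moved slightly. Below we use only that the arcs of the grid have lengths between $0.9\eta$ and $1.1\eta$.

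\medskip\noindent\emph{Long sides.} Fix $\g\in\G$ and a box $Q$. We must find an open subset of $Q$ in $\CC_\g$. Start with $g=1$ and $\tilde g=\g$, and make moves as before, except that we now choose the smaller box ourselves. After a few moves both elements are $K$-regular on $Q$, and the sides of $gQ$ and $\tilde gQ$ are at most $2\eps e^b$. From then on the oscillation of $V$ on $Q$ is at most $1/2$.

When $g$ moves, we choose the new sides as follows, and we do the same for $\tilde g$. If $|g_iQ_i|\ge3\eta$, we choose a full arc of the grid inside $g_iQ_i$. Otherwise the grid cuts $g_iQ_i$ into at most five pieces, and we choose the longest. The latter choice divides $|g_iQ_i|$ and $|\tilde g_iQ_i|$ by at most $10$.

Consider a round of at most three moves in which both elements move. If a full arc is chosen in the $i$-th coordinate, the round ends with $L_i\ge0.9\eps e^{-b}/100>\delta$. If not, $L_i$ is multiplied by at least $e^{t-b}/1000\geq2$. After finitely many rounds we therefore have $L_i\ge\delta$ for all $i$, and further rounds of this kind preserve this inequality.

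\medskip\noindent\emph{Steering.} Suppose that $\|V\|>R_0$. We find a round that decreases $\|V\|$ by at least $1$. By symmetry, we may assume that $\|V\|=\sup_QV_i$ for some $i$.

If all coordinates of $V$ exceed $2t/3$ at the center of $Q$, move $\tilde g$ twice and $g$ once. This changes $V$ by $-t\one$, up to an error of at most $3b$. The new norm is at most $\max(t/3+3b+1,\|V\|-t+3b)$, which is less than $\|V\|-1$ for large $t$.

Otherwise $V_j\le2t/3$ at the center, for some $j$. Observe that an element can move through an ordinary cell of any prescribed color if its image of $Q$ has a side of length at least $2^{r+2}\eta$. Indeed, choose the other sides first. The remaining row has $2^{r+1}$ consecutive full arcs, so it contains each color twice, and it contains at most one special cell.

Let $v\in\{\pm v_0\}^r$ have the signs of $V$ at the center of $Q$. For large $t$,
\[
|\tilde g_jQ_j|\ge\delta e^{-2t/3-1}\ge2^{r+2}\eta,
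\]
so we can move $\tilde g$ through an ordinary cell of color $v$. If this move chooses a full arc in the $i$-th coordinate, then afterwards $|g_iQ_i|\ge0.9\eta e^{R_0-1}$. If it does not, then $|g_iQ_i|\ge\delta/10$. In both cases $|g_iQ_i|\ge2^{r+2}\eta$, so we can move $g$ through an ordinary cell of color $-v$. The round changes $V$ by $-2v$, up to an error of at most $2C_0$. The new norm is at most $\max(\|V\|-2,4C_0+3)\le\|V\|-2$.

\medskip\noindent\emph{Closing the cycle.} After finitely many rounds $\|V\|\le R_0$. Then $\g'=\tilde gg^{-1}$ belongs to $\mathcal F$, and all sides of $gQ$ are at least $\delta e^{-R_0}$. So $gQ$ contains a coarse box, and with it an open subset of $\CC_{\g'}$. The preimage of this set under $g$ is an open subset of the original box, and it lies in $\CC_\g$.
\end{proof}

\end{document}
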